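\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline\partial}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sub}[1]{\medskip\noindent{\bfseries\boldmath #1}\ }

\title{The weighted multiplicity formula of Tian and Zhang\\ via Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Tian--Zhang weighted quantization formula for Hamiltonian actions of tori of any rank and for all $\mu$-positive coefficient bundles. The twisted Spin$^c$-bundle is embedded in the bundle of differential forms, and the moment map is flattened at the nonzero critical levels of its norm square. The localization estimate then follows from Cartan's formula, with no local analysis at those levels. The same argument proves the holomorphic Morse-type inequalities.
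\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Tian and Zhang proved the Guillemin--Sternberg conjecture \cite{GS} analytically in \cite{TZ1}. In \cite{TZ2} they showed that, for torus actions, the quantization formula survives a twist by $\wedge^{p,0}(T^*M)$, with binomial weights appearing on the reduced space. The purpose of this paper is to give an elementary proof of that result.

Let $G$ be a torus of dimension $l$ acting on a closed symplectic manifold $(M,\omega)$ with moment map $\mu$. Fix an inner product on its Lie algebra $\g$ and an orthonormal basis $V_1,\dots,V_l$, so that $\g=\g^*=\R^l$. Elements of $\g$ also denote the vector fields they generate. Let $J$ be an invariant almost complex structure for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. Our signs are those of \cite{TZ2}:
\begin{equation}\label{moment}
\grad\mu_j=JV_j .
\end{equation}
Thus $x$ is a critical point of $|\mu|^2$ exactly when $\mu(x)$ lies in the stabilizer algebra $\g_x$.

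Let $E$ be an equivariant Hermitian vector bundle with an invariant Hermitian connection $\nabla^E$. For $V\in\g$, write $L_V$ for the infinitesimal action on sections. Then $r_V=L_V-\nabla^E_V$ is a skew-adjoint endomorphism of $E$. We write $i=\sqrt{-1}$.

\begin{definition}[\cite{TZ2}]
The bundle $E$ is $\mu$-positive if $i\sum_j\mu_jr_{V_j}$ is positive definite at each critical point of $|\mu|^2$ outside $\mu^{-1}(0)$.
\end{definition}

Assume that $0$ is a regular value of $\mu$ and that $G$ acts freely on $P=\mu^{-1}(0)$, which may be empty. The quotient $M_G=P/G$ inherits a symplectic form and an almost complex structure. An equivariant bundle $F$ on $M$ gives a bundle $F_G=(F|_P)/G$ on $M_G$. Let $Q(M,F)$ be the equivariant index of the Spin$^c$-Dirac operator on $\Omega^{0,*}(M,F)$, and let $Q(M,F)^G$ be its invariant part. The main theorem of \cite{TZ2} reads as follows.

\begin{theorem}\label{main}
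If $E$ is $\mu$-positive, then for every integer $p\ge0$,
\begin{equation}\label{formula}
\dim Q\big(M,\wedge^{p,0}(T^*M)\otimes E\big)^G
=\sum_{k=0}^p\binom{l}{p-k}\dim Q\big(M_G,\wedge^{k,0}(T^*M_G)\otimes E_G\big).
\end{equation}
\end{theorem}

For $p=0$ and a prequantum line bundle $E$, this is the theorem of Meinrenken \cite{M} and Vergne \cite{V}. See \cite{DGMW} for a short proof of that case for circle actions, and \cite{FFY} for a proof by deformation along the orbits. The sum over $p$ corresponds to the twisted signature operator, whose role in quantization is studied in \cite{GSW}.

We know two earlier routes to the full statement. The proof in \cite{TZ2} computes a Bochner-type formula and bounds its terms by the Hessian of $|\mu|^2$ at each critical point. It then appeals to \cite{TZ1} for the local estimates at these possibly degenerate points, for their gluing, and for an analysis near $P$ modelled on \cite{BL}. Alternatively, one can count weights in the localization formula of Paradan \cite{P} and Paradan--Vergne \cite{PV}. That formula rests on the index theory of transversally elliptic operators and on a computation of the contribution of each critical set.

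We keep the Tian--Zhang deformation by a vector field $X$ tangent to the orbits, but two observations remove the analysis at the critical sets outside $P$.
\begin{itemize}
\item The twist by $\wedge^{p,0}(T^*M)$ lets us regard the deformed operator, up to a bounded error, as a restriction of $\delta+\delta^*$, where $\delta=d-iT\iota_X$ acts on $E$-valued forms. One has $\|(\delta+\delta^*)s\|^2\ge4\Re\langle\delta^2s,s\rangle$, and Cartan's formula computes $\delta^2$.
\item The only harmful term in $\delta^2$ contains $d\mu$. It disappears at the critical points outside $P$ if $\mu$ is composed with a suitable map $\g\to\g$.
\end{itemize}
The resulting estimate holds for any invariant almost Hermitian structure. We may therefore use a product structure near $P$, where the variables separate exactly. Besides basic facts on torus actions, Clifford algebras and elliptic operators on closed manifolds, the proof needs only the spectrum of the harmonic oscillator. No index theorem or fixed point formula is used.

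For a Killing field $X$, the deformation of $d$ by $\iota_X$ and the identity behind the above inequality are due to Witten \cite[\S3]{W}. Vector fields defined by the gradient of a general function of $\mu$ appear in Harada--Karshon \cite{HK}. The comparison of small eigenvalues with those of a model operator is the standard last step of a Witten deformation \cite{W,BL,TZ1}.

Our argument also gives the holomorphic refinement \cite[Theorem 0.3]{TZ2}. In the K\"ahler case put
\[
h^{p,q}(E)^G=\dim H^{0,q}\big(M,\wedge^{p,0}(T^*M)\otimes E\big)^G,\qquad
h^{k,q}(E_G)=\dim H^{0,q}\big(M_G,\wedge^{k,0}(T^*M_G)\otimes E_G\big).
\]

\begin{theorem}\label{holo}
Suppose that $(M,\omega,J)$ is K\"ahler, that $E$ is holomorphic and $\mu$-positive, and that $G$ acts holomorphically on $M$ and $E$. Then for all $p,q\ge0$,
\begin{equation}\label{equal}
h^{p,q}(E)^G=\dim H^{0,q}\big(M_G,(\wedge^{p,0}(T^*M)\otimes E)_G\big),
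\end{equation}
and
\begin{equation}\label{morse}
\sum_{m=0}^q(-1)^{q-m}h^{p,m}(E)^G\le
\sum_{k=0}^p\binom{l}{p-k}\sum_{m=0}^q(-1)^{q-m}h^{k,m}(E_G).
\end{equation}
\end{theorem}

The statement in \cite{TZ2} is \eqref{morse}. For $p=0$, equalities of the form \eqref{equal} are due to Teleman \cite{T}, Braverman \cite{Br} and Zhang \cite{Z}. In the projective case, \eqref{equal} can also be extracted from the weight computation in \cite[\S2]{T}. We obtain it by adapting Braverman's argument.

Section 1 proves the estimate and constructs the flattened moment map. Section 2 deduces Theorems \ref{main} and \ref{holo}. Section 3 treats $\mu$-negative bundles and comments on the holomorphic case.

\section{Deformations of twisted Spin$^c$-Dirac operators and Cartan's formula}

In a) we compare the twisted Dirac operator with the de Rham operator. In b) we prove the basic estimate, and in c) we modify $\mu$ so that the estimate applies. The symplectic form plays no part in a) and b). There $J$ is any invariant almost complex structure, and $g$ is any invariant Riemannian metric for which $J$ is orthogonal.

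\sub{a). Twisted Spin$^c$-Dirac operators and the de Rham operator.}
Fix $p$ and set
\[
S=\wedge^{0,*}(T^*M),\qquad F=\wedge^{p,0}(T^*M)\otimes E .
\]
For a real tangent vector $Y$ with metric dual $Y^\flat$, let $\eps(Y)=\sqrt2\,(Y^\flat)^{0,1}\wedge$. Since $\eps(JY)=i\eps(Y)$, the Clifford action on $S$ is given by either of the formulas
\begin{equation}\label{cliff}
c(Y)=\eps(Y)-\eps(Y)^*,\qquad ic(Y)=\eps(JY)+\eps(JY)^* .
\end{equation}

By a \emph{Dirac operator} on $S\otimes F$ we mean an invariant, odd, formally self-adjoint first order operator $D$ with $[D,u]=c(\grad u)$ for all real functions $u$. The Spin$^c$-Dirac operator is one, and any two differ by a bundle endomorphism. The number $\dim Q(M,F)^G$ is the index of $D$ from even to odd invariant sections. By homotopy invariance of the Fredholm index, it does not depend on the choice of $D$ or of the metrics, and it is unchanged by an invariant homotopy of $J$.

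Let $d$ be the exterior covariant derivative on $\Omega^*(M,E)$ defined by $\nabla^E$.

\begin{lemma}\label{embed}
There is an equivariant isometric embedding $S\otimes F\subset\wedge^*(T^*M)\otimes E$ under which $c(Y)$ is the restriction of $Y^\flat\wedge-\iota_Y$. For any Dirac operator $D$, the difference
\[
D-(d+d^*):\Gamma(S\otimes F)\to\Omega^*(M,E)
\]
is a bundle map.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{2n}$ be an orthonormal basis of $T_xM$. The usual identification of the exterior algebra with the Clifford algebra \cite[Chapter I]{LM}, suitably scaled, is
\[
e_{j_1}^\flat\wedge\dots\wedge e_{j_k}^\flat\longmapsto 2^{-n/2}c(e_{j_1})\cdots c(e_{j_k})\qquad(j_1<\dots<j_k).
\]
It is a unitary isomorphism of $\wedge^*(T^*M)\otimes\C$ onto $\operatorname{End}S=S\otimes S^*$, independent of the basis. It turns $Y^\flat\wedge-\iota_Y$ into left multiplication by $c(Y)$. The metric identifies $S^*$ with $\bigoplus_k\wedge^{k,0}(T^*M)$, and the summand $k=p$ gives the embedding. Finally, $D$ and $d+d^*$ have the same commutator with each function.
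\end{proof}

Note that this embedding is not the usual inclusion of $(p,q)$-forms.

\sub{b). An estimate for the deformed operators.}
Let $\phi:M\to\g$ be any smooth invariant map. Following \cite{TZ1}, where $\phi=\mu$, put
\begin{equation}\label{deform}
X=\sum_j\phi_jV_j,\qquad D_T=D+iTc(X).
\end{equation}
Each $D_T$ is again a Dirac operator. Below, $\|\cdot\|$ is the $L^2$ norm, and $C$ denotes positive constants independent of $T$ and $s$.

\begin{theorem}\label{estimate}
Let $K\subset M$ be compact. Suppose that at every zero of $X$ in $K$,
\begin{equation}\label{hyp}
d\phi=0\qquad\text{and}\qquad i\sum_j\phi_jr_{V_j}>0 .
\end{equation}
Then for all $T\ge1$ and all invariant $s\in\Gamma(S\otimes F)$ supported in $K$,
\begin{equation}\label{est}
T\|s\|^2\le C\big(\|D_Ts\|^2+\|s\|^2\big).
\end{equation}
\end{theorem}

\begin{proof}
On $\Omega^*(M,E)$ set
\[
\delta=d-iT\iota_X,\qquad b=i(X^\flat\wedge-\iota_X),\qquad A_T=\delta+\delta^*=d+d^*+Tb .
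\]
By Lemma \ref{embed}, $\|A_Ts-D_Ts\|\le C\|s\|$. So it suffices to prove \eqref{est} for $A_T$.

Cartan's formula for $E$-valued forms is $d\iota_V+\iota_Vd=L_V-r_V$. As $L_Vs=0$, it gives
\begin{equation}\label{cartan}
-i(d\iota_X+\iota_Xd)s=\Theta s,\qquad
\Theta=i\sum_j\big(\phi_jr_{V_j}-d\phi_j\wedge\iota_{V_j}\big).
\end{equation}
Hence $\delta^2s=d^2s+T\Theta s$. The curvature $d^2$ is a bundle map, so
\begin{equation}\label{one}
\|A_Ts\|^2=\|(\delta-\delta^*)s\|^2+4\Re\langle\delta^2s,s\rangle
\ge4T\Re\langle\Theta s,s\rangle-C\|s\|^2 .
\end{equation}
Next, $b$ is self-adjoint with $b^2=|X|^2$, and \eqref{cartan} gives $(db+bd)s=(\Theta+i\,dX^\flat\wedge)s$. Therefore
\begin{equation}\label{two}
\begin{split}
\|A_Ts\|^2&=\|(d+d^*)s\|^2+2T\Re\langle(db+bd)s,s\rangle+T^2\|bs\|^2\\
&\ge T^2\big\||X|s\big\|^2-CT\|s\|^2 .
\end{split}
\end{equation}
By \eqref{hyp}, $\Theta$ is positive definite at the zeros of $X$ in $K$. By compactness there is $N>0$ such that $\frac12(\Theta+\Theta^*)+N|X|^2\ge1/N$ on $K$. Thus \eqref{one} and \eqref{two} yield
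\[
\frac TN\|s\|^2\le T\Re\langle\Theta s,s\rangle+NT\big\||X|s\big\|^2\le C\big(\|A_Ts\|^2+\|s\|^2\big).\qedhere
\]
\end{proof}

\sub{c). Flattening the moment map.}
When $l>1$, the differential $d\mu$ need not vanish at the critical points of $|\mu|^2$ outside $P$. The next lemma corrects this without creating new zeros of $X$.

\begin{lemma}\label{flat}
There is a smooth function $h:\g\to\R$, equal to $|\xi|^2/2$ near $0$, whose gradient $\psi:\g\to\g$ has the following property. If $x\notin P$ and $\psi(\mu(x))\in\g_x$, then $\psi(\mu(x))=\mu(x)$ and $d\psi$ vanishes at $\mu(x)$.
\end{lemma}

\begin{proof}
The affine space $\Lambda_x=\mu(x)+\g_x^\perp$ meets $\g_x$ in a single point $\beta_x$. As is well known (cf.\ \cite{K}), only finitely many spaces $\Lambda_x$ occur. Indeed, there are finitely many stabilizer algebras $\mathfrak h$. The common zero set of each is a compact submanifold, on which the $\mathfrak h$-component of $\mu$ is locally constant by \eqref{moment}.

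Let $\mathcal B$ be the finite set consisting of $0$ and all the $\beta_x$. Choose $\sigma>0$ so small that the closed balls $B_\beta$ of radius $\sigma$ about the points $\beta\in\mathcal B$ are disjoint, and that $B_\beta$ meets only those $\Lambda_x$ which contain $\beta$. Take a smooth $\rho:[0,\infty)\to[0,1]$ that vanishes exactly at $0$ and equals $1$ on $[\sigma^2/2,\infty)$. Put
\[
h(\xi)=\frac12|\xi|^2+\frac12\sum_{\beta\in\mathcal B\setminus\{0\}}\int_{|\xi-\beta|^2}^\infty\big(1-\rho(t)\big)\,dt .
\]
Then
\[
\psi(\xi)=\beta+\rho(|\xi-\beta|^2)(\xi-\beta)\qquad\text{on }B_\beta,\ \beta\ne0,
\]
and $\psi(\xi)=\xi$ elsewhere. Consequently $\psi(\Lambda_x)\subset\Lambda_x$ for all $x$, and $\psi^{-1}(\beta)=\{\beta\}$ for all $\beta\in\mathcal B$. Also $d\psi=0$ on $\mathcal B\setminus\{0\}$.

If $\psi(\mu(x))\in\g_x$, then $\psi(\mu(x))\in\Lambda_x\cap\g_x=\{\beta_x\}$, and hence $\mu(x)=\beta_x$. For $x\notin P$ this point lies in $\mathcal B\setminus\{0\}$, and both assertions follow.
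\end{proof}

A point $x$ as in the lemma has $\mu(x)\in\g_x$, so it is critical for $|\mu|^2$. Thus, if $E$ is $\mu$-positive, the map $\phi=\psi\circ\mu$ satisfies \eqref{hyp} at every zero of $X$ outside $P$.

\section{Proofs of the main theorems}

From now on $E$ is $\mu$-positive. In a) we put all the data in product form near $P$. Theorem \ref{main} is proved in b), and Theorem \ref{holo} in c).

\sub{a). A product model near $\mu^{-1}(0)$.}
The invariant vector fields $JV_j=\grad\mu_j$ frame the normal bundle of $P$. Send $(x,v)\in P\times\R^l$ to the image of $x$ under the time one flow of $\sum v_jJV_j$. For small $a>0$, this identifies the sets
\[
U_m=P\times\{|v|<ma\},\qquad m=1,\dots,5,
\]
equivariantly with neighborhoods of $P$. Write $\partial_j=\partial/\partial v_j$, and let $\pi:U_5\to M_G$ be the projection.

Along $P$ we have $\partial_j=JV_j$. So there the matrix $\mu'=(\partial_k\mu_j)$ is the positive definite Gram matrix of the $V_j$. Since $\mu=\mu'v+O(|v|^2)$, we can take $a$ so small that $\psi\circ\mu=\mu$ and $h\circ\mu=|\mu|^2/2$ on $U_5$, and
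\begin{equation}\label{pos}
\langle\mu,v\rangle>0,\qquad\langle\mu,\mu'v\rangle>0,\qquad\langle\mu,\mu'\mu\rangle>0\qquad\text{on }U_5\setminus P .
\end{equation}
(The last two inequalities are needed only in c).) Let $\chi$ be a nonincreasing smooth function of $|v|^2$, equal to $1$ near $\overline{U_3}$ and supported in $U_4$. We use the deformation \eqref{deform} with
\begin{equation}\label{phi}
\phi=\chi v+(1-\chi)\,\psi\circ\mu .
\end{equation}
On $U_5\setminus P$ the action is free and $\langle\phi,v\rangle>0$, so $X\ne0$ there. By Section 1c), condition \eqref{hyp} therefore holds for $K=M\setminus U_1$.

Let $H=TP\cap J(TP)$. With the restrictions of $J$ and $g$, this bundle on $P$ is the pull-back of $TM_G$. On $U_5$ we have
\[
TU_5=H\oplus\operatorname{span}(V_1,\dots,V_l,\partial_1,\dots,\partial_l).
\]
Define $J_0$ and $g_0$ by making this sum orthogonal, using the structures pulled back from $M_G$ on $H$, declaring the $V_j,\partial_j$ orthonormal, and setting $J_0V_j=\partial_j$.

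Since $J_0=J$ along $P$, for small $a$ the formula
\[
R_t(-R_t^2)^{-1/2},\qquad R_t=(1-t\chi)J+t\chi J_0,\qquad0\le t\le1,
\]
defines an invariant homotopy of almost complex structures. Here $-R_t^2$ is close to the identity, and its inverse square root is given by the power series. Replace $J$ by the end point of this homotopy. Replace $g$ by the average of $\chi g_0+(1-\chi)g$ under the new $J$. Identify $E|_{U_5}$ with $\pi^*E_G$ by parallel transport along the rays in $v$. These changes affect neither $\dim Q(M,F)^G$ nor condition \eqref{hyp}.

Near $\overline{U_3}$ we now have $TM=\pi^*TM_G\oplus\C^l$ as equivariant Hermitian bundles, with trivial action on $\C^l$. Hence $F=\pi^*F_G$ there, and
\begin{equation}\label{split}
F_G\cong\bigoplus_{k=0}^p\big(\wedge^{k,0}(T^*M_G)\otimes E_G\big)^{\oplus\binom l{p-k}} .
\end{equation}
Invariant sections of $S\otimes F$ over $U_3$ are the same as sections of the graded tensor product
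\[
\wedge^*(\C^l)\,\widehat\otimes\,\big(\wedge^{0,*}(T^*M_G)\otimes F_G\big)\qquad\text{over }M_G\times\{|v|<3a\}.
\]
The operators $\eps_j=\eps(\partial_j)$ are the standard exterior multiplications on $\wedge^*(\C^l)$. All orbits in $U_3$ have the same volume, so the two $L^2$ norms agree once this constant is absorbed in the measure on $M_G$.

Let $D_G$ be a Dirac operator on $M_G$ with coefficients in $F_G$. On the graded tensor product it anticommutes with $\eps_j$ and $\eps_j^*$. On invariant sections near $\overline{U_3}$, the operators $D$ and $D_G+\sum(\eps_j-\eps_j^*)\partial_j$ have the same commutators with invariant functions. So they differ by an invariant, odd, self-adjoint bundle endomorphism. Subtracting a cut-off of it from $D$, we make them equal on $U_3$.

On $U_3$ we have $JX=\sum v_j\partial_j$. By \eqref{cliff}, $D_T$ therefore acts on invariant sections over $U_3$ as
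\begin{equation}\label{model}
\mathcal D_T=D_G+\sum_j\big(\eps_j(\partial_j+Tv_j)+\eps_j^*(-\partial_j+Tv_j)\big).
\end{equation}
This operator is defined on all of $M_G\times\R^l$, and
\begin{equation}\label{square}
\mathcal D_T^2=D_G^2+\sum_j\big(-\partial_j^2+T^2v_j^2-T+2T\eps_j\eps_j^*\big).
\end{equation}
The sum over $j$ is a harmonic oscillator on $L^2(\R^l,\wedge^*(\C^l))$. Its eigenvalues lie in $\{0,2T,4T,\dots\}$, and its kernel is spanned by the unit vector
\[
\gamma_T=(T/\pi)^{l/4}e^{-T|v|^2/2},
\]
which has degree $0$. Fix $\lambda>0$ such that $D_G^2$ has no eigenvalue in $(0,4\lambda^2)$. Then for $T\ge2\lambda^2$ and smooth compactly supported $u$,
\begin{equation}\label{gap}
\|\mathcal D_Tu\|\ge2\lambda\|u\|\qquad\text{if }u\perp\gamma_T\ker D_G .
\end{equation}

\sub{b). Proof of Theorem \ref{main}.}
Let $\mathcal E_T$ be the span of the invariant eigensections of $D_T^2$ with eigenvalue at most $\lambda^2$. It is finite dimensional and graded by parity. Since $D_T$ preserves $\mathcal E_T$ and is invertible on the invariant sections orthogonal to it,
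\begin{equation}\label{index}
\dim Q(M,F)^G=\dim\mathcal E_T^{\rm even}-\dim\mathcal E_T^{\rm odd}.
\end{equation}
Choose a smooth function $\kappa=\kappa(v)$ with values in $[0,1]$, equal to $1$ on $U_2$ and supported in $U_3$.

\begin{proposition}\label{pair}
For large $T$, the pairing $(s,\alpha)\mapsto\langle s,\kappa\gamma_T\alpha\rangle$ between $\mathcal E_T$ and $\ker D_G$ is nondegenerate in both variables.
\end{proposition}

\begin{proof}
All error terms below are uniform in the unit vectors $\alpha$ and $s$ as $T\to\infty$.

Let $\alpha\in\ker D_G$ have norm $1$. Then $\|\kappa\gamma_T\alpha\|=1+o(1)$. By \eqref{model}, $D_T(\kappa\gamma_T\alpha)=c(\grad\kappa)\gamma_T\alpha$, which has norm $o(1)$. An invariant section $u$ orthogonal to $\mathcal E_T$ satisfies $\|D_Tu\|\ge\lambda\|u\|$. So for large $T$, the section $\kappa\gamma_T\alpha$ is not orthogonal to $\mathcal E_T$.

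Let $s\in\mathcal E_T$ have norm $1$, so that $\|D_Ts\|\le\lambda$. Take an invariant smooth function $\eta$ that vanishes on $U_1$ and equals $1$ outside $U_2$. Then $\|D_T(\eta s)\|\le C$, and Theorem \ref{estimate} gives $\|\eta s\|=O(T^{-1/2})$. Both $1-\kappa$ and $\grad\kappa$ vanish on $U_2$, so
\[
\|\kappa s\|=1+o(1),\qquad
\|\mathcal D_T(\kappa s)\|=\|\kappa D_Ts+c(\grad\kappa)s\|\le\lambda+o(1).
\]
By \eqref{gap}, for large $T$ the section $\kappa s$ is not orthogonal to $\gamma_T\ker D_G$.
\end{proof}

If $P$ is empty, then $\eta=1$, and the bound on $\|\eta s\|$ simply says that $\mathcal E_T=0$ for large $T$.

Sections of opposite parity are orthogonal. So Proposition \ref{pair} shows that $\mathcal E_T$ and $\ker D_G$ have the same dimension in each parity. By \eqref{index},
\[
\dim Q(M,F)^G=\dim Q(M_G,F_G),
\]
and \eqref{split} turns this into \eqref{formula}. \hfill$\Box$

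\sub{c). Proof of Theorem \ref{holo}.}
We first make the choices in a) compatible with the Dolbeault complex.

The fields $JV_j$ now commute, preserve $J$, and lift to $E$; together with the $V_j$ they generate the complexified action. Thus $JV_j=\partial_j$ and $J=J_0$ on all of $U_5$, so $J$ is not altered in a). The map $\pi$ is holomorphic, and the lifted flows identify $E|_{U_5}$ and $F|_{U_5}$ holomorphically with $\pi^*E_G$ and $\pi^*F_G$. This is the usual description of a K\"ahler quotient (cf.\ \cite{GS}). We use this identification instead of parallel transport. Interpolating with $\chi$, we make the metric of $E$ a pull-back near $\overline{U_3}$, and we take its Chern connection. Condition \eqref{hyp} still holds, because $\sum\phi_jr_{V_j}$ does not depend on the connection at a zero of $X$.

Next we make $JX$ a gradient. Consider the invariant function
\[
f=\tfrac12\chi|v|^2+(1-\chi)(1+h\circ\mu).
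\]
For the metric $g$ constructed in a), we have $\grad f=JX$ near $\overline{U_3}$ and outside the support of $\chi$. On $U_5$ we have $JX=\sum\phi_j\partial_j$. Writing $\chi'\le0$ for the derivative of $\chi$ with respect to $|v|^2$, we get
\[
df(JX)=\chi\langle v,\phi\rangle+(1-\chi)\langle\mu,\mu'\phi\rangle-\chi'\,\big(2+|\mu|^2-|v|^2\big)\langle v,\phi\rangle .
\]
We may assume $5a<1$. Then this is positive on $U_5\setminus P$, by \eqref{pos} and \eqref{phi}. Since also $df(X)=0$, there is a $J$-invariant splitting
\[
TM=\operatorname{span}(X,JX)\oplus(\ker df\cap J\ker df)\qquad\text{on }U_5\setminus P .
\]
Redefine $g$ there by making the splitting orthogonal, keeping $g$ on the second summand, and declaring $X,JX$ orthogonal of squared length $df(JX)$. This changes nothing at points where $\grad f=JX$ already held. We obtain a smooth invariant Hermitian metric on $M$, still equal to $g_0$ near $\overline{U_3}$, with $\grad f=JX$ everywhere. It need not be K\"ahler, but neither Theorem \ref{estimate} nor Hodge theory for $\dbar$ requires that.

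Take $D=\sqrt2(\dbar+\dbar^*)$ on $M$ and $D_G=\sqrt2(\dbar_G+\dbar_G^*)$ on $M_G$. The forms $\dbar v_j$ are $\dbar$-closed, so on invariant forms over $U_3$ we have
\[
\sqrt2\,\dbar=\sqrt2\,\dbar_G+\sum_j\eps_j\partial_j .
\]
Hence \eqref{model} holds without any correction of $D$. By \eqref{cliff},
\[
D_T=\sqrt2(\dbar_T+\dbar_T^*),\qquad\dbar_T=e^{-Tf}\,\dbar\,e^{Tf}.
\]
By Hodge theory, $(\mathcal E_T,\dbar_T)$ is a complex, graded by form degree, whose cohomology is isomorphic to $H^{0,*}(M,F)^G$.

As in \cite{Br}, its differential vanishes for large $T$. Indeed, for $\alpha\in\ker D_G$,
\[
\sqrt2\,\dbar_T^*(\kappa\gamma_T\alpha)=\Big(\sqrt2\,\dbar_G^*+\sum_j\eps_j^*(-\partial_j+Tv_j)\Big)(\kappa\gamma_T\alpha)=0,
\]
because $\dbar_G^*\alpha=0$ and $\kappa\gamma_T$ has degree $0$. So for $s\in\mathcal E_T$, the element $\dbar_Ts\in\mathcal E_T$ pairs to zero with all of $\ker D_G$. It vanishes by Proposition \ref{pair}. The same proposition, read in each degree, now gives
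\[
h^{p,q}(E)^G=\dim\mathcal E_T^q=\dim H^{0,q}(M_G,F_G),
\]
which is \eqref{equal}.

Finally, pull-back by $\pi$ and contraction with the holomorphic fields $V_j^{1,0}$ give an exact sequence of holomorphic bundles on $M_G$,
\begin{equation}\label{atiyah}
0\to\wedge^{1,0}(T^*M_G)\to\big(\wedge^{1,0}(T^*M)\big)_G\to\mathcal O^{\oplus l}\to0 .
\end{equation}
So $F_G$ has a holomorphic filtration whose successive quotients are the summands in \eqref{split}. For a holomorphic bundle $W$ on $M_G$ put
\[
\nu_q(W)=\sum_{m=0}^q(-1)^{q-m}\dim H^{0,m}(M_G,W).
\]
If $0\to W'\to W\to W''\to0$ is exact, then $\nu_q(W')+\nu_q(W'')-\nu_q(W)$ is the rank of the connecting map $H^{0,q}(M_G,W'')\to H^{0,q+1}(M_G,W')$, and so is nonnegative. Applying this along the filtration, we obtain \eqref{morse} from \eqref{equal}. \hfill$\Box$

\section{An extension and a remark}

In a) we recover the negative counterpart of Theorem \ref{main}, which is \cite[Theorem 3.3]{TZ2}. In b) we explain why a filtration was used in Section 2c).

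\sub{a). The case of $\mu$-negative bundles.}
Call $E$ \emph{$\mu$-negative} if $i\sum_j\mu_jr_{V_j}$ is negative definite at each critical point of $|\mu|^2$ outside $P$.

\begin{theorem}
If $E$ is $\mu$-negative, then \eqref{formula} holds with its right-hand side multiplied by $(-1)^l$.
\end{theorem}

\begin{proof}
Replace the map $\phi$ of \eqref{phi} by $-\phi$. Then \eqref{hyp} again holds on $M\setminus U_1$. In \eqref{model}, $T$ becomes $-T$, so in \eqref{square} the term $\eps_j\eps_j^*$ becomes $\eps_j^*\eps_j$. The kernel of the oscillator is now spanned by $\eps_1\cdots\eps_l\gamma_T$, which has degree $l$. The argument of Section 2b) applies with this vector in place of $\gamma_T$, and the pairing shifts parity by $l$.
\end{proof}

\sub{b). The splitting in the holomorphic case.}
In \cite[Section 2c)]{TZ2}, the smooth splitting underlying \eqref{split} is asserted to be holomorphic when $M$ is K\"ahler. This can fail. Let $S^1$ act on $\mathbb P^2$ by $[z_0:tz_1:tz_2]$, and reduce at an interior value of the moment map, so that $M_G=\mathbb P^1$. The middle term of \eqref{atiyah} is then $\mathcal O(-1)^{\oplus2}$, which is not isomorphic to $\mathcal O(-2)\oplus\mathcal O$. As Section 2c) shows, the inequalities \eqref{morse} need only the filtration, so they are unaffected.

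\end{document}
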